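\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pf}{\rightharpoonup}
\newcommand{\BA}{\mathcal{B}A}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ite}[3]{\ms{if}\ #1\ \ms{then}\ #2\ \ms{else}\ #3}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\foe}{FOE}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Adjoining a third-order functional by a single recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textsc{abstract}}

\begin{footnotesize}
Zoethout has shown that a third-order functional $\Phi$ can be adjoined to a
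chain-complete partial combinatory algebra $A$, and that the resulting algebra
$A[\Phi]$ has a lax factorization property. We give a short, self-contained
proof of this theorem (Theorem~\ref{thm:main} below). The application of our
algebra is the solution of one recursion equation with six cases, and the same
equation, read in the target algebra, yields the factorization. No oracle
dialogues are used, and neither is the corresponding theorem for first- or
second-order functionals.
\end{footnotesize}

\section{Introduction}

Oracle machines allow us to compute relative to a function on the natural
numbers, and Kleene's schemes \cite{kleene} do the same for functionals of
finite type. In both cases a new object is adjoined to the usual model of
computation. One can try to do this for any \emph{partial combinatory algebra}
(PCA), and one then wants to know how the extended algebra maps to other PCAs.

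For a partial function on a PCA, such an extension was found by van Oosten
\cite{Af}, and for a second-order functional by Faber and van Oosten
\cite{type2}. The third-order case is due to Zoethout \cite[Theorem 7.3]{Z}.
For a third-order functional $\Phi$ on a chain-complete PCA $A$, he obtains a
computationally dense morphism $A\to A[\Phi]$ that makes $\Phi$ computable,
such that every suitable morphism out of $A$ that makes $\Phi$ computable has a
largest extension to $A[\Phi]$. We give a simpler proof of this theorem, with
the same hypotheses and conclusions (Theorem~\ref{thm:main}).

The proof in \cite{Z} has three layers. First, the poset $\BA$ of partial
functions on $A$ is made into a PCA, following \cite{functions}, in which one
function is applied to another by holding a dialogue with it. Second, a
dialogue construction adjoins an oracle to an arbitrary PCA. Third, a
transfinite recursion produces an oracle that simulates a given second-order
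functional, and this is applied to the PCA $\BA$. Each of the first two layers
needs an intricate $\ms{s}$-combinator and an extension theorem of its own.

Our observation is that the recursion can do the work of all three layers. We
keep $\BA$ only as a poset, and define an application on it by a single
recursion equation. The laws for $\ms{k}$, for $\ms{s}$ and for $\Phi$ are
cases of this equation, so they hold by construction. To extend a morphism
$A\pf B$, we translate the equation into $B$ and solve it there by
self-application.

The ingredients have a history. Defining an application inductively on tagged
codes is Feferman's method for building models of applicative theories
\cite{feferman}; see \cite{FJ} for a version with a second-order functional.
Our case for $\Phi$ is modelled on Kleene's scheme S8. The embedding by constant
functions, the formula for the largest extension and the argument for its
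maximality come from van Oosten \cite{functions}. The ordered, relative setting
for these, and the use of chain-continuity to pass limit stages, come from
\cite[Sections 5 and 6]{Z}, which builds on \cite{type2}. We prove what we need
from these sources. The contribution of this paper is the recursion equation on
$\BA$, with its filter, and the resulting direct proof.

Sections~\ref{sec:pca} and~\ref{sec:mor} recall the definitions. In
Section~\ref{sec:expr}, we introduce expressions for computing with partial
functions and translate them along morphisms. Section~\ref{sec:constr}
constructs $A[\Phi]$. Finally, Section~\ref{sec:main} contains the main theorem
and a corollary on the first-order effect of $\Phi$.

\section{Partial combinatory algebras}\label{sec:pca}

Our conventions are those of \cite{Z}, so PCAs are ordered \cite{HvO} and
relative. For possibly undefined $e$ and $e'$, we write $e'\leq e$ if both are
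defined and the inequality holds. We write $e'\preceq e$ if $e'\leq e$ holds
whenever $e$ is defined. Application associates to the left.

\begin{defn}
A \emph{PCA} is a poset $A$ with a partial binary application and a subset
$A^\#$, such that:
\begin{itemize}
\item[(i)] $a'\leq a$ and $b'\leq b$ imply $a'b'\preceq ab$;
\item[(ii)] $A^\#$ is a \emph{filter}: it is upwards closed, and closed under
application where this is defined;
\item[(iii)] there are $\ms{k},\ms{s}\in A^\#$ such that, for all $a,b,c\in A$,
we have $\ms{k}ab\leq a$, $\ms{s}ab$ is defined, and $\ms{s}abc\preceq ac(bc)$.
\end{itemize}
\end{defn}

A \emph{term} over $A$ is built from variables and elements of $A$ by
application. Put $\ms{i}=\ms{skk}$. We use the standard abstraction of terms:
$\lambda^*x.x=\ms{i}$, $\lambda^*x.q=\ms{k}q$ if $q$ is a constant or another
variable, and $\lambda^*x.qq'=\ms{s}(\lambda^*x.q)(\lambda^*x.q')$. By induction
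on $q$, the term $\lambda^*x.q$ is defined for all values of its variables, and
\[
(\lambda^*x.q)a\preceq q[a/x].
\]
We write $\lambda^*xy.q$ for $\lambda^*x.\lambda^*y.q$, and so on. A term whose
constants and variables all have values in $A^\#$ has its value in $A^\#$, if it
is defined. In particular, $A^\#$ contains the booleans $\top=\ms{k}$ and
$\bot=\ms{ki}$, and the pairing combinators $\ms{p}=\lambda^*xyz.zxy$,
$\ms{p}_0=\lambda^*x.x\top$ and $\ms{p}_1=\lambda^*x.x\bot$. They satisfy
\[
\top ab\leq a,\qquad \bot ab\leq b,\qquad \ms{p}_0(\ms{p}ab)\leq a,\qquad
\ms{p}_1(\ms{p}ab)\leq b.
\]

A PCA is \emph{semitrivial} if $\top$ and $\bot$ have a common lower bound. It
is a standing assumption in \cite{Z} that PCAs are not semitrivial. We make this
assumption too, and we will verify it for the PCA that we construct. A
\emph{chain} is a non-empty totally ordered subset, and a poset is
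\emph{chain-complete} if each chain $X$ has a greatest lower bound
$\bigwedge X$.

\section{Morphisms and representability}\label{sec:mor}

The morphisms below are the version in \cite{Z} of Longley's applicative
morphisms \cite{longley}. For $b\in B$ and downwards closed sets
$X,X',Y\subseteq B$, we write $b\cdot X\subseteq Y$ if $bx$ is defined and in $Y$
for all $x\in X$. We write $b\cdot X\cdot X'\subseteq Y$ if, for all $x\in X$,
$bx$ is defined and $bx\cdot X'\subseteq Y$. Finally,
$\dn b=\{b'\mid b'\leq b\}$.

\begin{defn}
A \emph{partial applicative morphism}, or just \emph{morphism}, $g\colon A\pf B$
assigns a downwards closed set $g(a)\subseteq B$ to each $a\in A$, such that:
\begin{itemize}
\item[(i)] $g(a)$ meets $B^\#$ for all $a\in A^\#$;
\item[(ii)] some $t\in B^\#$, a \emph{tracker}, satisfies
$t\cdot g(a)\cdot g(a')\subseteq g(aa')$ whenever $aa'$ is defined;
\item[(iii)] some $u\in B^\#$ satisfies $u\cdot g(a)\subseteq g(a')$ whenever
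$a\leq a'$.
\end{itemize}
We write $g\leq g'$ if some $r\in B^\#$ \emph{realizes} this, that is,
$r\cdot g(a)\subseteq g'(a)$ for all $a$. We write $g\simeq g'$ if $g\leq g'$ and
$g'\leq g$. Composition is given by $hg(a)=\bigcup_{b\in g(a)}h(b)$, and
$\id_A(a)=\dn a$.
\end{defn}

\begin{defn}
A morphism $g\colon A\pf B$ is called:
\begin{itemize}
\item[(i)] \emph{total}, written $g\colon A\to B$, if no $g(a)$ is empty;
\item[(ii)] \emph{decidable} if some $d\in B^\#$, a \emph{decider}, satisfies
$d\cdot g(\top)\subseteq\dn\top$ and $d\cdot g(\bot)\subseteq\dn\bot$;
\item[(iii)] \emph{computationally dense} if there is an $n\in B^\#$ such that
for each $b\in B^\#$ there is an $r\in A^\#$ with $n\cdot g(r)\subseteq\dn b$;
\item[(iv)] \emph{monotone} if $a\leq a'$ implies $g(a)\subseteq g(a')$;
\item[(v)] \emph{chain-continuous} if $A$ is chain-complete and
$g(\bigwedge X)=\bigcap_{a\in X}g(a)$ for all chains $X$.
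\end{itemize}
\end{defn}

Two-element chains show that chain-continuous morphisms are monotone. For a
monotone assignment $g$, requirement (iii) on morphisms holds with $u=\ms{i}$.

\begin{defn}
Put $\mathcal{B}_0A=A$. Let $\mathcal{B}_{n+1}A$ consist of the partial functions
$F\colon\mathcal{B}_nA\pf A$ such that $X\leq Y$ implies $F(X)\preceq F(Y)$, and
let $F\leq G$ mean that $F(X)\preceq G(X)$ for all $X$. For a morphism
$g\colon A\pf B$, put $g_0=g$ and
\[
g_{n+1}(F)=\{b\in B\mid b\cdot g_n(X)\subseteq g(F(X))\mbox{ for all }X\in\dom F\}.
\]
The elements of $g_{n+1}(F)$ \emph{represent $F$ w.r.t.\ $g$}. If one of them is
in $B^\#$, then $F$ is \emph{effectively representable w.r.t.\ $g$}.
\end{defn}

We only need orders up to three, and we write $\BA$ for $\mathcal{B}_1A$. Its
largest element is the empty function $\emptyset$, and $g_1(\emptyset)=B$. The
sets $g_{n}(F)$ are downwards closed, and if $g$ is monotone, then so is $g_1$.
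For $a\in A$, we define $\hat a,\underline{a}\in\BA$ by $\hat a(x)=a$ and
$\underline{a}(x)=ax$. Note that $r$ represents $\alpha\in\BA$ w.r.t.\ $\id_A$
exactly when $\underline{r}\leq\alpha$.

\begin{lem}\label{lem:chain}
If $A$ is chain-complete, then so is $\BA$. If moreover $g\colon A\pf B$ is
chain-continuous, then $\bigcap_{\alpha\in X}g_1(\alpha)\subseteq g_1(\bigwedge X)$
for each chain $X\subseteq\BA$.
\end{lem}
\begin{proof}
For $a\in A$, the set $X_a=\{\alpha(a)\mid\alpha\in X,\ a\in\dom\alpha\}$ is empty
or a chain. Let $\beta(a)$ be undefined in the first case and $\bigwedge X_a$ in
the second. If $a'\leq a$, then each element of $X_a$ is above an element of
$X_{a'}$, so $\beta\in\BA$. By construction, $\beta$ is the greatest lower bound
of $X$. If $b$ represents all $\alpha\in X$ and $a\in\dom\beta$, then
$b\cdot g(a)\subseteq\bigcap_{c\in X_a}g(c)=g(\beta(a))$.
\end{proof}

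\section{Computing with partial functions}\label{sec:expr}

From now on, we fix a PCA $A$ and a functional $\Phi\in\mathcal{B}_3A$. An
\emph{operation} is an order-preserving map $*\colon\BA\times\BA\to\BA$.
Operations are ordered pointwise.

\begin{defn}
\emph{Element expressions} $e$ and \emph{function expressions} $M$ are generated
by
\begin{align*}
e&::=x\ \mid\ a\ \mid\ ee'\ \mid\ M(e)\ \mid\ \ite{e}{e'}{e''}\ \mid\ \Phi(\lambda\delta.e),\\
M&::=\delta\ \mid\ \lambda x.e\ \mid\ M*M'.
\end{align*}
Here $a$ is a constant from $A^\#$, Latin variables such as $x$ range over $A$,
Greek variables such as $\delta$ range over $\BA$, and $*$ ranges over operations.
\end{defn}

Given values for $*$ and the free variables, expressions have their ordinary
meaning. Thus $ee'$ is application in $A$, $M(e)$ is evaluation of a partial
function, and $\lambda$ forms a partial function. The conditional means $e'$ if
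$e\leq\top$, means $e''$ if $e\leq\bot$, and is undefined otherwise. This is
unambiguous because $A$ is not semitrivial.

\begin{lem}\label{lem:mono}
Each element expression is undefined or denotes an element of $A$, and each
function expression denotes an element of $\BA$. These meanings are
order-preserving in $*$ and in the variables, w.r.t.\ $\preceq$ and $\leq$
respectively.
\end{lem}
\begin{proof}
We use induction on expressions. Application, evaluation, $\Phi$ and
$(*,\alpha,\beta)\mapsto\alpha*\beta$ all preserve the order. If a conditional is
defined, then lowering its test does not change the branch that is taken. For
the abstractions, the induction hypothesis for the bound variable gives
$\lambda x.e\in\BA$ and $\lambda\delta.e\in\mathcal{B}_2A$, and the hypothesis for
the remaining variables and $*$ shows that these preserve the order.
\end{proof}

The next lemma is the usual realizability interpretation of typed
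$\lambda$-terms, adapted to our expressions. Given $g\colon A\pf B$, we say that
$W\in B$ \emph{tracks} an operation $*$ if
$W\cdot g_1(\alpha)\cdot g_1(\beta)\subseteq g_1(\alpha*\beta)$ for all
$\alpha,\beta\in\BA$.

\begin{lem}\label{lem:trans}
Let $g\colon A\pf B$ be monotone and decidable, and let $E$ be an expression. If
$\Phi$ occurs in $E$, assume that $\Phi$ is effectively representable w.r.t.\ $g$.
Then there is a term $|E|$ over $B$, with constants from $B^\#$, whose variables
are the free variables of $E$ and, if $*$ occurs in $E$, one more variable $w$,
with the following property.

Evaluate $E$ at any values $\vec a$, $\vec\alpha$ and $*$. Evaluate $|E|$ at any
elements of the corresponding sets $g(a_i)$ and $g_1(\alpha_j)$, and at any value
of $w$ that tracks $*$. Then:
\begin{itemize}
\item[\textup{(i)}] if $E$ is an element expression and is defined, then $|E|$ is
defined and in $g(E)$;
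\item[\textup{(ii)}] if $E$ is a function expression, then $|E|$ is defined and in
$g_1(E)$.
\end{itemize}
\end{lem}
\begin{proof}
Take a tracker $t$, a decider $d$ and, if needed, an $s\in g_3(\Phi)\cap B^\#$.
Variables are translated as themselves, and a constant $a$ as a chosen element of
$g(a)\cap B^\#$. With $z$ a fresh variable, put
\begin{gather*}
|ee'|=t\,|e|\,|e'|,\qquad |M(e)|=|M|\,|e|,\qquad |M*M'|=w\,|M|\,|M'|,\\
|\ite{e}{e'}{e''}|=d\,|e|\,(\lambda^*z.|e'|)\,(\lambda^*z.|e''|)\,\ms{i},\\
|\lambda x.e|=\lambda^*x.|e|,\qquad |\Phi(\lambda\delta.e)|=s\,(\lambda^*\delta.|e|).
\end{gather*}
We prove (i) and (ii) by simultaneous induction. Variables and constants are
immediate. The cases in the first line are the defining properties of $t$, of
$g_1$ and of $w$.

For the conditional, suppose that $e\leq\top$. Then $|e|\in g(e)\subseteq g(\top)$,
so $d\,|e|\leq\top$. Both abstractions are defined, so the whole term is
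$\preceq|e'|$, and we apply the induction hypothesis for $e'$. The case
$e\leq\bot$ is symmetric.

The term $\lambda^*x.|e|$ is always defined. If $e[a/x]$ is defined and
$b\in g(a)$, then the induction hypothesis gives
$(\lambda^*x.|e|)b\leq|e|[b/x]\in g(e[a/x])$. Hence
$\lambda^*x.|e|\in g_1(\lambda x.e)$. The same argument, with $\alpha\in\BA$ and
$b\in g_1(\alpha)$, gives $\lambda^*\delta.|e|\in g_2(\lambda\delta.e)$. As
$s\in g_3(\Phi)$, this settles the last case.
\end{proof}

We now introduce some abbreviations, always renaming bound variables to avoid
capture. Write $M^\circ$ for $M(\ms{i})$, so that $\hat a^\circ=a$. Define
numerals in $A^\#$ by $\overline{0}=\ms{p}\top\top$ and
$\overline{n+1}=\ms{p}\bot\overline{n}$, and let $\mb{n}$ be the constant
function $\lambda x.\overline{n}$. Put $\ms{case}(e;e_0)=e_0$ and, for $n>0$,
\[
\ms{case}(e;e_0,\ldots,e_n)=\ite{\ms{p}_0e}{e_0}{\ms{case}(\ms{p}_1e;e_1,\ldots,e_n)}.
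\]
If $e\leq\overline{j}$ with $j\leq n$, then this expression has the same meaning
as $e_j$. Finally, we code triples of functions, and their projections, by
\[
\langle\alpha_0,\alpha_1,\alpha_2\rangle
=\lambda y.\,\ms{case}\big(\ms{p}_0y;\alpha_0(\ms{p}_1y),\alpha_1(\ms{p}_1y),\alpha_2(\ms{p}_1y)\big),
\qquad \pi_j\theta=\lambda x.\,\theta(\ms{p}\overline{j}x).
\]
Let $R=\{\rho\in\BA\mid\underline{r}\leq\rho\mbox{ for some }r\in A^\#\}$ be the
set of functions that are effectively representable w.r.t.\ $\id_A$.

\begin{lem}\label{lem:triple}
We have $\pi_j\langle\alpha_0,\alpha_1,\alpha_2\rangle\leq\alpha_j$ for $j=0,1,2$.
The set $R$ contains $\hat a$ for all $a\in A^\#$, and is closed under forming
triples.
\end{lem}
\begin{proof}
The first claim follows from $\ms{p}_0(\ms{p}\overline{j}x)\leq\overline{j}$ and
$\ms{p}_1(\ms{p}\overline{j}x)\leq x$. For the second, apply Lemma~\ref{lem:trans}
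with $g=\id_A$ to the expressions $\lambda x.a$ and
$\langle\alpha_0,\alpha_1,\alpha_2\rangle$, which contain neither $\Phi$ nor $*$.
\end{proof}

\section{Adjoining a third-order functional}\label{sec:constr}

Assume from now on that $A$ is chain-complete. We will read a triple
$\langle\mb{n},\alpha,\beta\rangle$ as an instruction number $n$ with two stored
arguments. Applying it to $\gamma$ should produce the function $M_n$ from the
following list:
\begin{align*}
M_0&=\langle\alpha,\beta,\gamma\rangle, & M_3&=\lambda x.\,\beta(\gamma^\circ),\\
M_1&=\beta, & M_4&=\lambda x.\,\gamma^\circ x,\\
M_2&=(\alpha*\gamma)*(\beta*\gamma), &
M_5&=\lambda x.\,\Phi\big(\lambda\delta.\,(\gamma*\langle\mb{3},\mb{0},\delta\rangle)^\circ\big).
\end{align*}
Instruction 0 stores its argument, and instructions 1 and 2 are for $\ms{k}$ and
$\ms{s}$. Instruction 3 evaluates a stored function, instruction 4 turns an
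element of $A$ into the function it computes, and instruction 5 calls $\Phi$. We
collect them in one function expression
\[
N(*,\theta,\gamma)=
\big(\lambda x.\,\ms{case}\big((\pi_0\theta)^\circ;M_0(x),\ldots,M_5(x)\big)\big)
[\pi_1\theta/\alpha,\ \pi_2\theta/\beta].
\]

By Lemma~\ref{lem:mono}, sending $*$ to the operation
$(\theta,\gamma)\mapsto N(*,\theta,\gamma)$ is an order-preserving map on
operations. There is a largest operation, and by Lemma~\ref{lem:chain}, chains of
operations have pointwise greatest lower bounds. So we can iterate along the
ordinals:
\[
\theta*_0\gamma=\emptyset,\qquad
\theta*_{\xi+1}\gamma=N(*_\xi,\theta,\gamma),\qquad
\theta*_\zeta\gamma=\bigwedge_{\xi<\zeta}\theta*_\xi\gamma\quad(\zeta\mbox{ a limit}).
\]
By transfinite induction this sequence is decreasing, and since the operations
form a set, it is eventually constant. Its final value $\odot$ satisfies
$\theta\odot\gamma=N(\odot,\theta,\gamma)$. For
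$\theta=\langle\mb{n},\alpha,\beta\rangle$, Lemma~\ref{lem:triple} gives
$(\pi_0\theta)^\circ\leq\overline{n}$, $\pi_1\theta\leq\alpha$ and
$\pi_2\theta\leq\beta$. Hence, by Lemma~\ref{lem:mono},
\begin{equation}\label{eq:run}
\langle\mb{n},\alpha,\beta\rangle\odot\gamma\ \leq\ M_n(\odot,\alpha,\beta,\gamma)
\qquad(0\leq n\leq5).
\end{equation}

\begin{defn}
$A[\Phi]$ is the poset $\BA$ with the total application $\odot$ and
\[
A[\Phi]^\#=\{\alpha\in\BA\mid\rho\odot\mb{0}\leq\alpha\mbox{ for some }\rho\in R\}.
\]
\end{defn}

\begin{prop}\label{prop:pca}
$A[\Phi]$ is a PCA with $R\subseteq A[\Phi]^\#$, and it is not semitrivial.
\end{prop}
\begin{proof}
The application preserves the order, and $A[\Phi]^\#$ is upwards closed. For
$\rho,\rho'\in R$, \eqref{eq:run} gives
\[
\langle\mb{1},\mb{0},\rho\rangle\odot\mb{0}\leq\rho
\qquad\mbox{and}\qquad
\langle\mb{2},\rho,\rho'\rangle\odot\mb{0}\leq(\rho\odot\mb{0})\odot(\rho'\odot\mb{0}).
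\]
Both triples are in $R$ by Lemma~\ref{lem:triple}. So $A[\Phi]^\#$ contains $R$
and is closed under $\odot$. As combinators we take
$\kappa=\langle\mb{0},\mb{1},\mb{0}\rangle$ and
$\sigma=\langle\mb{0},\mb{0},\mb{2}\rangle$, which are in $R$. By \eqref{eq:run},
\begin{gather*}
\kappa\odot\alpha\odot\beta\leq\langle\mb{1},\mb{0},\alpha\rangle\odot\beta\leq\alpha,\\
\sigma\odot\alpha\odot\beta\odot\gamma
\leq\langle\mb{0},\mb{2},\alpha\rangle\odot\beta\odot\gamma
\leq\langle\mb{2},\alpha,\beta\rangle\odot\gamma
\leq(\alpha\odot\gamma)\odot(\beta\odot\gamma).
\end{gather*}
If $\gamma$ were a common lower bound of the booleans of $A[\Phi]$, then
$(\gamma\odot\widehat\top\odot\widehat\bot)^\circ$ would be a common lower bound
of $\top$ and $\bot$ in $A$.
\end{proof}

\begin{prop}\label{prop:iota}
The assignment $\iota(a)=\dn\hat a$ is a total, computationally dense morphism
$A\to A[\Phi]$.
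\end{prop}
\begin{proof}
The assignment is total and monotone, and $\hat a\in R\subseteq A[\Phi]^\#$ for
$a\in A^\#$. Consider the elements $\varepsilon=\langle\mb{0},\mb{3},\mb{0}\rangle$
and $\eta=\langle\mb{4},\mb{0},\mb{0}\rangle$ of $R$. By \eqref{eq:run}, we have
$\eta\odot\hat r\leq\underline{r}$ for all $r\in A$, and
\begin{equation}\label{eq:eval}
\varepsilon\odot\beta\odot\hat a\ \leq\ \langle\mb{3},\mb{0},\beta\rangle\odot\hat a
\ \leq\ \widehat{\beta(a)}\qquad(\beta\in\BA,\ a\in\dom\beta).
\end{equation}
Using abstraction in $A[\Phi]$, define
$\tau=\lambda^*xy.\,\varepsilon\odot(\eta\odot x)\odot y$ and
$\nu=\lambda^*x.\,\eta\odot x\odot\mb{0}$, both in $A[\Phi]^\#$. If $aa'$ is
defined, then
$\tau\odot\hat a\odot\widehat{a'}\leq\varepsilon\odot\underline{a}\odot\widehat{a'}\leq\widehat{aa'}$,
so $\tau$ is a tracker. For each $\alpha\in A[\Phi]^\#$, there is an $r\in A^\#$
with $\underline{r}\odot\mb{0}\leq\alpha$. Then $\nu\odot\hat r\leq\alpha$, so
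$\nu$ witnesses computational density.
\end{proof}

\section{The factorization theorem}\label{sec:main}

One step remains before the main theorem: solving the recursion equation inside
the target of a morphism.

\begin{prop}\label{prop:track}
Let $g\colon A\pf B$ be decidable and chain-continuous, and let $\Phi$ be
effectively representable w.r.t.\ $g$. Then some $W\in B^\#$ tracks $\odot$.
\end{prop}
\begin{proof}
Let $|N|(w,\theta,\gamma)$ be the term from Lemma~\ref{lem:trans}. It is a
$\lambda^*$-abstraction, so it is defined for all values of its variables. Put
$u=\lambda^*v\theta\gamma.\,|N|(vv,\theta,\gamma)$ and $W=uu$. Then $W$ is
defined, $W\in B^\#$, and
\begin{equation}\label{eq:W}
Wbc\ \leq\ |N|(W,b,c)\qquad\mbox{for all }b,c\in B.
\end{equation}
We show by transfinite induction that $W$ tracks every $*_\xi$. It tracks $*_0$,
since $Wbc$ is always defined and $g_1(\emptyset)=B$. Suppose that it tracks
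$*_\xi$, and let $b\in g_1(\theta)$ and $c\in g_1(\gamma)$. By
Lemma~\ref{lem:trans}, the right-hand side of \eqref{eq:W} is in
$g_1(N(*_\xi,\theta,\gamma))=g_1(\theta*_{\xi+1}\gamma)$, and hence so is $Wbc$.
The limit case is Lemma~\ref{lem:chain}.
\end{proof}

\begin{thm}[Zoethout {\cite[Theorem 7.3]{Z}}]\label{thm:main}
For every chain-complete PCA $A$ and every $\Phi\in\mathcal{B}_3A$, there are a
PCA $A[\Phi]$ and a total, computationally dense morphism
$\iota\colon A\to A[\Phi]$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] $\Phi$ is effectively representable w.r.t.\ $\iota$.
\item[\textup{(ii)}] Let $g\colon A\pf B$ be a decidable, chain-continuous morphism
w.r.t.\ which $\Phi$ is effectively representable. Then among the morphisms
$h\colon A[\Phi]\pf B$ with $h\iota\simeq g$, there is a largest one.
\end{itemize}
\end{thm}
\begin{proof}
We take $A[\Phi]$ and $\iota$ from Propositions~\ref{prop:pca}
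and~\ref{prop:iota}.

\textbf{(i)} We show that $\langle\mb{5},\mb{0},\mb{0}\rangle\in R$ represents
$\Phi$. Let $F\in\dom\Phi$, and let $\gamma$ represent $F$ w.r.t.\ $\iota$. By
\eqref{eq:eval}, each $\delta\in\BA$ is represented by
$\langle\mb{3},\mb{0},\delta\rangle$. Hence
$\gamma\odot\langle\mb{3},\mb{0},\delta\rangle\leq\widehat{F(\delta)}$ for all
$\delta\in\dom F$. So the functional
$G=\lambda\delta.\,(\gamma\odot\langle\mb{3},\mb{0},\delta\rangle)^\circ$ satisfies
$G\leq F$, and therefore $\Phi(G)\leq\Phi(F)$. Now \eqref{eq:run} gives
\[
\langle\mb{5},\mb{0},\mb{0}\rangle\odot\gamma\ \leq\ \widehat{\Phi(G)}\ \leq\ \widehat{\Phi(F)}.
\]

\textbf{(ii)} We take $h=g_1$. It is monotone, and it has the tracker $W$ from
Proposition~\ref{prop:track}. Lemma~\ref{lem:trans}, applied to $\lambda x.rx$
with $r\in A^\#$, shows that $h(\rho)$ meets $B^\#$ for all $\rho\in R$. Applying
$W$, we see that $h(\rho\odot\mb{0})$ meets $B^\#$ as well. Hence $h(\alpha)$
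meets $B^\#$ for all $\alpha\in A[\Phi]^\#$, and $h$ is a morphism.

By monotonicity, $h\iota(a)=g_1(\hat a)$. So $\ms{k}$ realizes $g\leq h\iota$, and
$\lambda^*x.xj$ realizes $h\iota\leq g$ for any $j\in g(\ms{i})\cap B^\#$.

Finally, let $h'\colon A[\Phi]\pf B$ be any morphism with $h'\iota\simeq g$. Let
$t'$ be a tracker of $h'$, let $u$ realize $g\leq h'\iota$, let $v$ realize
$h'\iota\leq g$, and choose $m\in h'(\varepsilon)\cap B^\#$. Suppose that
$c\in h'(\beta)$, $a\in\dom\beta$ and $b\in g(a)$. Then $ub\in h'(\gamma)$ for
some $\gamma\leq\hat a$, and by \eqref{eq:eval},
\[
t'(t'mc)(ub)\ \in\ h'(\varepsilon\odot\beta\odot\gamma)\ \subseteq\ h'\iota(\beta(a)).
\]
Applying $v$ gives an element of $g(\beta(a))$. Thus
$\lambda^*xy.\,v(t'(t'mx)(uy))\in B^\#$ sends $h'(\beta)$ into $g_1(\beta)$ for
all $\beta$, that is, it realizes $h'\leq h$.
\end{proof}

\begin{rem}
The theorem asserts the existence of a PCA with certain properties. Our
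$A[\Phi]$ has the same underlying poset as the one in \cite{Z}, but a different
application, and we do not claim that the two are equivalent.
\end{rem}

We end with a consequence that Zoethout derives by means of adjoint morphisms
\cite[Corollary 7.7]{Z}: on first-order functions, $\Phi$ has the effect of a
single oracle. Here the oracle can be written down. For $X\in\mathcal{B}_nA$ with
$n\geq1$, let $\foe(X)$ be the set of those $\alpha\in\BA$ that are effectively
representable w.r.t.\ every decidable morphism w.r.t.\ which $X$ is.

\begin{cor}
If the order on $A$ is discrete, then $\foe(\Phi)=\foe(f)$, where
\[
f=\lambda y.\,\big((\lambda x.\,\ms{p}_0yx)\odot\mb{0}\odot(\lambda x.\,\ms{p}_1y)\big)^\circ.
\]
\end{cor}
\begin{proof}
Chains in $A$ are singletons, so all morphisms out of $A$ are chain-continuous.
By Proposition~\ref{prop:track} and Lemma~\ref{lem:trans}, $f$ is effectively
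representable w.r.t.\ every decidable morphism w.r.t.\ which $\Phi$ is. Hence
$\foe(f)\subseteq\foe(\Phi)$.

For the converse, we note that $\iota$ is decidable. Indeed, take $\tau$ and $\nu$
from the proof of Proposition~\ref{prop:iota}, and choose $a,b\in A^\#$ such that
$\nu\odot\hat a$ and $\nu\odot\hat b$ lie below the booleans $\top$ and $\bot$ of
$A[\Phi]$, respectively. Then
$\lambda^*x.\,\nu\odot(\tau\odot(\tau\odot x\odot\hat a)\odot\hat b)$ is a decider.
So each $\alpha\in\foe(\Phi)$ is represented w.r.t.\ $\iota$ by an element of
$A[\Phi]^\#$, and hence by $\underline{r}\odot\mb{0}$ for some $r\in A^\#$. This
gives $\lambda x.f(\ms{p}rx)\leq\alpha$. Lemma~\ref{lem:trans}, applied to
$\lambda x.\delta(\ms{p}rx)$ at $\delta=f$, now shows that $\alpha\in\foe(f)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{type2}
E.~Faber and J.~van Oosten.
Effective operations of type 2 in PCAs.
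\emph{Computability} 5 (2016), 127--146.

\bibitem{feferman}
S.~Feferman.
A language and axioms for explicit mathematics.
In \emph{Algebra and Logic}, Lecture Notes in Mathematics 450, Springer, 1975,
87--139.

\bibitem{FJ}
S.~Feferman and G.~J\"ager.
Systems of explicit mathematics with non-constructive $\mu$-operator. Part I.
\emph{Annals of Pure and Applied Logic} 65 (1993), 243--263.

\bibitem{HvO}
P.~Hofstra and J.~van Oosten.
Ordered partial combinatory algebras.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society} 134
(2003), 445--463.

\bibitem{kleene}
S.~C.~Kleene.
Recursive functionals and quantifiers of finite types I.
\emph{Transactions of the American Mathematical Society} 91 (1959), 1--52.

\bibitem{longley}
J.~Longley.
\emph{Realizability Toposes and Language Semantics}.
PhD thesis, University of Edinburgh, 1995.

\bibitem{Af}
J.~van Oosten.
A general form of relative recursion.
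\emph{Notre Dame Journal of Formal Logic} 47 (2006), 311--318.

\bibitem{functions}
J.~van Oosten.
Partial combinatory algebras of functions.
\emph{Notre Dame Journal of Formal Logic} 52 (2011), 431--448.

\bibitem{Z}
J.~Zoethout.
Third-order functionals on partial combinatory algebras.
arXiv:2103.09000, 2021.

\end{thebibliography}

\end{document}
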